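\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\St}{St}
\newcommand{\pa}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Resolution complexes of non log canonical singularities]{The structure of resolution complexes of non log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veys showed that the resolution graph of a normal surface singularity which is not log canonical consists of a connected part with negative log discrepancies and of rational chains along which the log discrepancies increase. We extend this structure theorem to all dimensions. The dual complex collapses onto its negative part, the normalized log discrepancy decreases along the collapse, and the two strata removed at each step have rationally connected fibrations over a common base. The singularities need not be isolated or $\Q$--factorial. We deduce a version for arbitrary log resolutions, and a version for normal singularities which are not $\Q$--Gorenstein.
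\end{abstract}

\maketitle

\section*{Introduction}

\pa{0.1.} Consider a normal complex surface singularity which is not log canonical, and the exceptional curves $E_i$ of its minimal log resolution, with log discrepancies $a_i$. Veys \cite[Theorem 0.3]{V1} proved three facts about them. The curves with $a_i<0$ form a connected set $\cN$. The other curves are rational and form chains attached to $\cN$. Along each chain the $a_i$ increase strictly, away from $\cN$. This controls the curves with $a_i=0$, and it allowed him to extend Batyrev's stringy invariants \cite{Ba} to all normal surfaces without strictly log canonical points.

\pa{0.2.} Here we prove such a theorem in every dimension. Let $X$ be a normal quasi--projective complex variety and $\Delta$ an effective $\Q$--divisor such that $K_X+\Delta$ is numerically $\Q$--Cartier. Let $W\neq\emptyset$ be the locus where $(X,\Delta)$ is not log canonical, and assume that the pair has no strictly log canonical points, that is, it is klt outside $W$. The basic example is an isolated singularity which is not log canonical, with $\Delta=0$.

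Take a log resolution $f:Y\to X$ and let $D$ be the dual complex of $E=f^{-1}W=\bigcup_{i\in T}E_i$. Minimal resolutions are no longer available. On other resolutions the $a_i$ are not monotone, even for surfaces, so they must be normalized. We fix a divisor $Z=\sum_{i\in T} N_iE_i$ with all $N_i>0$ such that $-Z$ is $f$--nef, for instance the pull--back of the ideal of $W$ if this is invertible. The \emph{weight} of $E_i$ is $w_i=a_i/N_i$. We write $D^{<c}$ for the subcomplex spanned by the vertices of weight $<c$. So $D^{<0}$ is the dual complex of $\cN=\bigcup_{a_i<0}E_i$.

\begin{stmt}{0.3. Theorem}
In the situation of (0.2), suppose that $f$ is projective. Then $D$ collapses onto $D^{<0}$, passing through $D^{<c}$ for every $c\geq0$. Each elementary collapse removes the cells of two strata $S\supset S'$, where $S'$ is a component of some $S\cap E_j$, and
\begin{enumerate}
\item[(i)] $E_j$ has smaller weight than some component containing $S$;
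\item[(ii)] $S$ and $S'$ are birationally fibred over the same base, with rationally connected fibres.
\end{enumerate}
Every $E_i$ with $a_i\geq0$ is uniruled, and the components of smaller weight cut out on it a divisor with collapsible dual complex.
\end{stmt}

For a surface this says that a curve with $a_i\geq 0$ is rational and meets the curves of smaller weight in exactly one point. Veys' theorem follows, see (6.1). The bound $c\geq0$ is optimal. We prove a more precise local statement, Theorem 3.1, which also applies in the presence of strictly log canonical points.

\pa{0.4.} On an arbitrary log resolution, which may be neither projective nor carry a divisor $Z$, we deduce that $D^{<0}$ is a deformation retract of $D$ and that $Rf_*\cO_E\cong Rf_*\cO_{\cN}$ (Theorem 4.1). We do not claim a collapse in that generality. As an application, Veys' formula for the constant term of the stringy $E$--function holds in all dimensions, whenever Batyrev's expression is defined.

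\pa{0.5.} For surfaces the condition on $K_X$ is automatic. In higher dimension it is not, but de Fernex and Hacon \cite{dFH} defined log discrepancies on every normal variety. Theorem 5.2 treats this case. For \emph{every} isolated normal singularity having a divisor of negative log discrepancy it gives the following. All divisors over the point with nonnegative log discrepancy are uniruled. For each $c\geq0$ the locus of weight $<c$ has, in the limit over all resolutions, the homotopy groups of the whole dual complex. Here the weight is monotone along the deformation only up to an arbitrarily small error.

\pa{0.6. Remark.} The closest earlier results are the following. De Fernex, Koll\'ar and Xu \cite[Theorem 1]{dFKX} collapse $D$ onto the dual complex of a dlt modification, for isolated $\Q$--factorial singularities. Without strictly log canonical points the exceptional divisors of such a modification have negative log discrepancy \cite{V2,OX}, but in general they are only a part of $\cN$. The pairing of strata in Lemma 2.2 is that of \cite[Theorem 19]{dFKX}. Nicaise and Xu \cite[\S\S2, 4]{NX} make the collapse compatible with the sublevel sets of the weight, for a function on a smooth variety; we follow them in using the weights to control the steps of the Minimal Model Program. Koll\'ar \cite{K3} avoids $\Q$--factoriality by scaling with an ample exceptional divisor. Burke \cite[Theorem J]{Bu} refines a collapse onto a vertex to an ordered pairing of strata, in his work on RC--invariant functors and singularities of klt type; our pairs are of the same nature. For the non--klt locus of pairs that are not log canonical, see also \cite{HM,Na,FS}.

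What we add is the description of the whole region $a\geq0$, including the level $a=0$, with $-Z$ merely nef. The level $a=0$ is handled by Izumi's inequality. This gives a margin below zero, and the uniformity of that margin makes (0.5) possible.

\pa{0.7.} In \S1 we fix notation, and in \S2 we set up the Minimal Model Program that we need. Theorem 0.3 is proved in \S3. Arbitrary resolutions are treated in \S4, and singularities that are not $\Q$--Gorenstein in \S5. In \S6 we return to surfaces and give two examples.

\section{Basics}

\pa{1.1.} We work over $\mathbb C$, with the terminology of \cite{KM}. Let $X$ be normal and quasi--projective of dimension $n\geq2$, and let $\Delta$ be an effective $\Q$--divisor. Until \S5 we assume that $K_X+\Delta$ is \emph{numerically $\Q$--Cartier} \cite{BdFFU}: on one, hence on every, resolution $f:Y\to X$ there is a $\Q$--divisor $\Delta_Y$ with $f_*\Delta_Y=\Delta$ and $K_Y+\Delta_Y\equiv0$. Here and below $\equiv$ is numerical equivalence over $X$. The log discrepancy $a(G)$ of a prime divisor $G\subset Y$ is $1$ minus its coefficient in $\Delta_Y$.

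More generally than in (0.2), we let $W\subsetneq X$ be any nonempty closed set such that the pair is klt outside $W$ and every divisorial component of $W$ has coefficient $\geq1$ in $\Delta$. A \emph{log resolution} is a proper birational morphism $f:Y\to X$ with $Y$ smooth, such that $\Exc(f)$ and $E=(f^{-1}W)_{\rm red}=\sum_{i\in T}E_i$ are divisors which form, together with the strict transform of $\Delta$, a simple normal crossings (snc) divisor $\Sigma$. We put $a_i=a(E_i)$. For every divisor $G$ over $X$ we have
\begin{equation}\label{eq:disc}
a(G)=a_{(Y,\Sigma)}(G)+\sum_{Q\subset\Sigma}a(Q)\ord_G(Q)\ \geq\ \sum_{i\in T}a_i\ord_G(E_i),
\end{equation}
where $Q$ runs over the components of $\Sigma$. Recall that the log discrepancy of $G$ with respect to a reduced snc divisor is a nonnegative integer, which vanishes exactly when $\ord_G$ is monomial with respect to that divisor.

\pa{1.2.} The \emph{strata} of $E$ are the connected components of the intersections of the $E_i$. They correspond to the cells $\sigma$ of the dual complex $D$, and we denote them by $S_\sigma$. If $\sigma'$ is the only cell properly containing $\sigma$, the removal of $\sigma$ and $\sigma'$ is an \emph{elementary collapse}. A \emph{collapse} is a sequence of these, and a complex is \emph{collapsible} if it collapses to a vertex.

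We identify the space $|D|$ with the set of nontrivial valuations that are monomial with respect to $E$, taken up to scaling \cite[\S\S3--4]{JM}. The rational points are divisorial, and on them the log discrepancy equals $a(\nu)=\sum a_i\nu(E_i)$.

\pa{1.3.} A \emph{normalizing divisor} is a divisor $Z=\sum_{i\in T}N_iE_i$, with positive integers $N_i$, such that $-Z$ is $f$--nef. Given $Z$, we scale valuations by $\nu(Z)=1$. The log discrepancy then becomes a function $w$ on $|D|$ which is affine on each cell, with values $w_i=a_i/N_i$ at the vertices.

The weight $w(\sigma)$ of a cell is the largest weight of its vertices. The vertices of that weight span the \emph{top face} of $\sigma$. A cell $\tau$ is \emph{level} if all its vertices have the same weight. In that case we put
$$\St(\tau)=\{\text{cells with top face }\tau\},\qquad N_\tau=\sum_{i\in\tau}N_i .$$
The cells of $\St(\tau)$ other than $\tau$ correspond to those of the \emph{lower link} of $\tau$. This is the dual complex of the divisor cut out on $S_\tau$ by the $E_j$ with $w_j<w(\tau)$.

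\pa{1.4. Definition.} Let $\sigma$ be a face of $\sigma'$, where $\sigma'$ has one extra vertex $j$. We call $(\sigma,\sigma')$ a \emph{good pair} if
\begin{enumerate}
\item[(i)] $w_j<w(\sigma)$, and
\item[(ii)] there are a variety $B$, projective over $X$, and a rational map $S_\sigma\dashrightarrow B$ over $X$, defined at the generic point of $S_{\sigma'}$, such that this map and its restriction to $S_{\sigma'}$ are dominant with rationally connected fibres.
\end{enumerate}
The last condition means that the geometric generic fibres are birational to rationally connected projective varieties, possibly points. It implies that $f(S_\sigma)=f(S_{\sigma'})$ and that $S_\sigma$ is uniruled.

\begin{stmt}{1.5. Lemma}
Let $\nu$ be a divisorial valuation whose centre on $X$ has generic point $\xi\in f(E_j)$. Then there is $\gamma>0$ with $\nu(\fb)\geq\gamma\ord_{E_j}(\fb)$ for all nonzero ideals $\fb\subset\cO_X$.
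\end{stmt}

\begin{proof}
By the Izumi--Rees theorem \cite{Re}, any two divisorial valuations centred at the maximal ideal of the normal excellent local ring $\cO_{X,\xi}$ are bounded on it by constant multiples of each other. Apply this to $\nu$ and to the order of vanishing at a scheme point $y\in E_j$ over $\xi$, and note that $\ord_y\geq\ord_{E_j}$ on $\cO_{Y,y}$.
\end{proof}

\section{A Minimal Model Program}

\pa{2.1.} Let $(V,\Theta)$ be a $\Q$--factorial dlt pair with $\lfloor\Theta\rfloor=\sum E_i$. We recall some facts from \cite[4.16, 4.19]{K2}. The log canonical centres are the strata of $\lfloor\Theta\rfloor$. They are normal, and different components of one intersection are disjoint. On a stratum $S$, adjunction gives a dlt pair $(S,\Theta_S)$ with $K_S+\Theta_S\sim_\Q(K_V+\Theta)|_S$, whose non--klt locus is the union of the strata properly contained in $S$.

Let $g:V\to U$ be a birational contraction of a $(K_V+\Theta)$--negative extremal ray $R$. Let $g^+:V^+\to U$ be its flip, or the identity if $g$ is divisorial. The new pair is again $\Q$--factorial and dlt. Log discrepancies do not decrease, and they increase strictly over $g(\Exc g)$ \cite[3.38, 3.44]{KM}. Hence the strata on $V^+$ are the transforms of the strata not contained in $\Exc g$, and $V\dashrightarrow V^+$ is an isomorphism at their generic points. So the new dual complex is a subcomplex of the old one. We say that the strata in $\Exc g$, and their cells, are \emph{removed}.

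\begin{stmt}{2.2. Lemma}
Suppose that $E_j\cdot R>0$. Then $S\mapsto S\cap E_j$ is a bijection from the removed strata not contained in $E_j$ onto the removed strata contained in $E_j$. Both $S$ and $S\cap E_j$ map onto $g(S)$ with rationally connected general fibres.
\end{stmt}

\begin{proof}
In this proof we count $V$ as a stratum. Let $S$ be a stratum and $J$ a set of indices $k$ with $E_k\not\supset S$. Lower slightly the coefficients in $\Theta$ of the other $E_l\not\supset S$, and apply adjunction. We get a dlt pair $(S,\Theta_{S,J})$ with non--klt locus $S\cap\bigcup_{k\in J}E_k$ and with $-(K_S+\Theta_{S,J})$ ample over $U$.

Suppose that $g|_S$ has connected fibres. Then the Koll\'ar--Shokurov connectedness theorem \cite[17.4]{K+} says that $S\cap\bigcup_{k\in J}E_k\cap\Phi$ is connected for each fibre $\Phi$ of $g$. Taking $J=\emptyset$, we also see that the general fibre of $g|_S$ carries a klt log Fano pair, so it is rationally connected \cite{Zh,HM}.

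We claim that, whenever $S$ meets a fibre $\Phi$, \emph{the set $S\cap\Phi$ is connected and meets every $E_k$ that meets $\Phi$.} This is clear for $S=V$. Assume it for $S$ and all fibres, and let $S'$ be a component of $S\cap E_l$ meeting $\Phi$, where $E_l\not\supset S$. With $J=\{l\}$ we find that $S\cap E_l\cap\Phi$ is connected, hence equal to $S'\cap\Phi$. If $E_k\not\supset S$ meets $\Phi$, then it meets $S\cap\Phi$, and with $J=\{k,l\}$ we find that it meets $S'\cap\Phi$. The claim follows by induction.

Let now $S\not\subset E_j$ be removed. Each fibre meeting $S$ contains a curve, so it meets $E_j$. By the claim, $S\cap E_j\to g(S)$ is surjective with connected fibres. Thus $S\cap E_j$ is a single stratum, and the last assertion holds. The map $S\mapsto S\cap E_j$ is clearly injective.

Conversely let $S'\subset E_j$ be removed, and let $S\not\subset E_j$ be the stratum such that $S'$ is a component of $S\cap E_j$. Suppose that $S\not\subset\Exc g$, and take $x\in g(S')$. The transform $E_j^+$ is effective and $g^+$--antiample, and it meets the connected fibre $(g^+)^{-1}(x)$. So it contains this fibre. The transform $S^+$ meets the fibre as well, hence so does some component of $S^+\cap E_j^+$. That component is the transform of a component $S''$ of $S\cap E_j$ which is not removed, and $x\in g(S'')$. But $S\cap E_j\cap g^{-1}(x)$ is connected, so $S''=S'$, a contradiction.
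\end{proof}

\pa{2.3.} Let $f:Y\to X$ be a projective log resolution with a normalizing divisor $Z$. Let $\Theta$ be the sum of $E$ and of the positive part of $\Delta_Y$ along the components not in $E$. Then $(Y,\Theta)$ is dlt, $\lfloor\Theta\rfloor=E$, and
$$\Theta-\Delta_Y=\sum_{i\in T}a_iE_i+F,$$
where $F$ is effective and exceptional and contains no stratum of $E$. For $t\in\Q$ put
$$L_t=\sum_{i\in T}(w_i-t)N_iE_i+F\ \equiv\ K_Y+\Theta-tZ .$$
We use the same letters for the push--forwards of these divisors.

\begin{stmt}{2.4. Proposition}
Let $t>0$ be rational. There is a finite sequence $Y\dashrightarrow\cdots\dashrightarrow V$ of $(K+\Theta)$--negative divisorial contractions and flips over $X$ such that
\begin{enumerate}
\item[(i)] each of the extremal rays $R$ satisfies $L_s\cdot R<0$ for all $s\leq t$;
\item[(ii)] for sufficiently divisible $m>0$, the sheaf $\fb=f_*\cO_Y(mL_t)$ is an ideal of $\cO_X$, and $\fb\cdot\cO_V=\cO_V(mL_t)$.
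\end{enumerate}
\end{stmt}

\begin{proof}
Choose a rational $\varepsilon$ with $0<\varepsilon<t$ and all $\varepsilon N_i\leq1$. Then $\Theta'=\Theta-\varepsilon Z$ is a klt boundary. Choose also a rational $\mu>\max(2n,t)$. The divisor $-Z$ is $f$--nef, and it is $f$--big because $f$ is birational. So it is equivalent to an ample divisor plus an arbitrarily small effective one. Hence there is an effective $\Gamma\equiv-\mu Z$ with $(Y,\Theta'+\Gamma)$ klt. By \cite[Corollary 1.4.2]{BCHM} the two programs below exist and terminate, since the pairs are klt and all divisors are big over $X$.

First run the $(K+\Theta'+\Gamma)$--MMP over $X$ with scaling of an ample divisor. We check by induction that $-Z$ stays nef and Cartier and that all rays satisfy $Z\cdot R=0$. As $-Z$ is nef, $R$ is $(K+\Theta')$--negative. So it contains a curve $C$ with $(K+\Theta')\cdot C\geq-2n$. Then $0\leq-\mu Z\cdot C<2n$, which forces $Z\cdot C=0$. Therefore $\cO(-Z)$ descends along the contraction \cite[3.25]{KM}, and the induction continues.

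Now $K+\Theta'+\Gamma$ is nef over $X$. Put $\lambda=(t-\varepsilon)/\mu\in(0,1)$, so that $L_t\equiv K+\Theta'+\lambda\Gamma$. Run the $(K+\Theta'+\lambda\Gamma)$--MMP over $X$ with scaling of $(1-\lambda)\Gamma$. Its rays satisfy $-Z\cdot R>0$.

In both programs we have $L_t\cdot R<0$ and $Z\cdot R\leq0$. Since $L_s=L_t+(t-s)Z$, this gives (i). The case $s=0$ shows that the steps are $(K+\Theta)$--negative.

On the last model $V$ the divisor $L_t$ is nef and big over $X$, and it is numerically the log canonical divisor of a klt pair. By the basepoint free theorem \cite[3.24]{KM}, $mL_t$ is free over $X$ for divisible $m$. The steps are $L_t$--negative, so the direct image of $\cO_V(mL_t)$ on $X$ is $\fb$. Finally $f_*L_t\leq0$, because $a_i\leq0$ when $E_i$ is not exceptional. So $\fb\subset\cO_X$.
\end{proof}

\section{Structure of the dual complex}

\begin{stmt}{3.1. Theorem}
Let $W$ be as in (1.1), and let $f$ be a projective log resolution with a normalizing divisor. Let $\tau$ be a level cell of weight $w$. Assume one of the following.
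\begin{enumerate}
\item[(a)] $w\geq0$, and $f(S_\tau)\subset f(E_j)$ for some $j$ with $w_j<w$.
\item[(b)] $-\beta<w\leq0$, where $\beta>0$ has this property: for all $m\geq1$ and all nonzero ideals $\fb\subset\cO_X$ with $\ord_{E_i}(\fb)\geq-ma_i$ for every $i\in T$, we have $\ord_{S_\tau}(\fb)\geq m\beta N_\tau$.
\end{enumerate}
Then $\St(\tau)$ is a disjoint union of good pairs. These can be ordered so that they are successive elementary collapses in any subcomplex whose cells containing $\tau$ are exactly those of $\St(\tau)$. In particular $S_\tau$ is uniruled and the lower link of $\tau$ is collapsible.
\end{stmt}

\begin{proof}
If (a) holds with $w=0$, then (b) holds by Lemma 1.5, with $\beta=\gamma|a_j|/N_\tau$. So in case (a) we may assume $w>0$, and we put $t=w$. In case (b) we choose a rational $t$ with $0<t<\beta+w$. In both cases $w\leq t$. We apply Proposition 2.4.

\smallskip
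\emph{Step 1: the cell $\tau$ is removed.} By the definition of $\fb$,
$$\ord_{E_i}(\fb)\geq m(t-w_i)N_i\geq-ma_i\qquad\text{for all }i\in T.$$
Suppose that $\tau$ is still present on $V$. Then $Y\dashrightarrow V$ is an isomorphism at the generic point of $S_\tau$, and Proposition 2.4(ii) gives
$$\ord_{S_\tau}(\fb)=m(t-w)N_\tau .$$
In case (a) this number is zero. But $\ord_{E_j}(\fb)>0$, so $\fb$ vanishes on $f(E_j)\supset f(S_\tau)$, a contradiction. In case (b) we get $t-w\geq\beta$, against the choice of $t$. So $\tau$ is removed, and hence every cell of $\St(\tau)$ is removed at some step.

\smallskip
\emph{Step 2: the pairs.} Consider a step, with ray $R$ and contraction $g$, which removes some $\sigma\in\St(\tau)$. We have $L_w\cdot R<0$. The prime divisors with positive coefficient in $L_w$ are the components of $F$ and the $E_i$ with $w_i>w$. None of them contains $S_\sigma$. Through each point of $S_\sigma\subset\Exc g$ there is a curve in $R$, so they all have nonnegative degree on $R$. Hence some divisor with negative coefficient has positive degree: there is an index $l$ with
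$$w_l<w\qquad\text{and}\qquad E_l\cdot R>0 .$$
By Lemma 2.2 the cells removed in this step fall into pairs differing by the vertex $l$. Since $w_l<w$, a pair with one member in $\St(\tau)$ lies entirely in $\St(\tau)$. Such a pair is good: take for $B$ the image of its strata under $g$, and recall that the current model is isomorphic to $Y$ at their generic points.

\smallskip
\emph{Step 3: the order.} Order the pairs by the step in which they are removed, and within one step by decreasing dimension. Let $(\sigma,\sigma')$ be a pair, with extra vertex $l$, and let $\rho\neq\sigma'$ be a cell of $\St(\tau)$ properly containing $\sigma$. If $\rho$ is not removed in an earlier step, it is removed in the same step as $\sigma$. On that model $S_\sigma\cap E_l=S_{\sigma'}$. So either $\dim\rho>\dim\sigma'$, or $\rho$ does not contain $l$ and is the smaller cell of its pair. In both cases the pair of $\rho$ comes first. Thus $(\sigma,\sigma')$ is an elementary collapse when its turn comes.

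The last pair has $\tau$ as its smaller cell. The other pairs collapse the lower link to a vertex.
\end{proof}

\pa{3.2. Proof of Theorem 0.3.} Now $W=f(\cN)$, so every level cell of weight $\geq0$ satisfies (a). Order these cells by decreasing weight, and for equal weights by decreasing dimension. If a cell contains $\tau$, its top face either has larger weight than $\tau$ or contains $\tau$. So once the earlier sets $\St(\tau')$ have been deleted, the cells containing $\tau$ are exactly those of $\St(\tau)$, and Theorem 3.1 collapses them. This process passes through each $D^{<c}$ with $c\geq0$ and ends at $D^{<0}$. The last assertion is Theorem 3.1 for a vertex. \qed

\medskip
The same ordering gives a statement for all pairs.

\begin{stmt}{3.3. Corollary}
Let $W\neq\emptyset$ be the non--klt locus of $(X,\Delta)$, where strictly log canonical points are allowed, and let $f$ be as in Theorem 3.1. Then a collapse by good pairs removes from $D$ exactly the cells of positive weight and those cells of weight zero whose top face $\tau$ has $f(S_\tau)$ inside the non log canonical locus.
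\end{stmt}

\begin{proof}
The two loci are $\bigcup_{a_i\leq0}f(E_i)$ and $\bigcup_{a_i<0}f(E_i)$, so the top faces of these cells satisfy (a). A cell containing one of these cells is again one of them. So we can argue as in (3.2).
\end{proof}

\begin{stmt}{3.4. Addendum}
A collapse by good pairs is realized by a strong deformation retraction along which the weight of a point decreases strictly whenever the point moves.
\end{stmt}

\begin{proof}
Let $(\sigma,\sigma')$ be a good pair with extra vertex $j$, and denote the vertices of $\sigma'$ by $e_i$. As $w_j<w(\sigma)$, there are $\lambda_i>0$ for $i\in\sigma$ with $\sum\lambda_i=1$ and $\sum\lambda_iw_i>w_j$. Move each point of $\sigma'$ in the direction $e_j-\sum\lambda_ie_i$ until one of its barycentric coordinates with index in $\sigma$ vanishes.
\end{proof}

\pa{3.5. Remark.} Suppose that $\Delta=0$, that $W$ is a point which is not log canonical, that $E=\Exc(f)$ and that $K_Y$ is $f$--nef. By the negativity lemma \cite[3.39]{KM} all $a_i<1$, and a multiple of $\sum(1-a_i)E_i$ is a normalizing divisor. The weights are then proportional to $a_i/(1-a_i)$. So on such a minimal resolution Theorem 0.3 compares the log discrepancies themselves.

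\section{Arbitrary resolutions and the stringy $E$--function}

\begin{stmt}{4.1. Theorem}
Let $(X,\Delta)$ and $W$ be as in (0.2), and let $f:Y\to X$ be any log resolution. Then
\begin{enumerate}
\item[(i)] the restriction $Rf_*\cO_E\to Rf_*\cO_\cN$ is an isomorphism; in particular $\cN\cap f^{-1}(x)$ is connected for every $x\in W$;
\item[(ii)] the dual complex $D^{<0}$ of $\cN$ is a strong deformation retract of $D$.
\end{enumerate}
\end{stmt}

\begin{proof}
Suppose first that Theorem 0.3 applies to $f$. Then (ii) is known. For a good pair $(\sigma,\sigma')$ choose smooth models $\tilde S'\to\tilde S\to\tilde B$ of $S_{\sigma'}$, $S_\sigma$ and $B$, projective over $X$. The two maps to $\tilde B$ have rationally connected general fibres. By \cite[Theorem 7.1]{K1} the derived direct images of $\cO_{\tilde S}$ and $\cO_{\tilde S'}$ on $\tilde B$ both equal $\cO_{\tilde B}$. So $Rf_*\cO_{S_\sigma}\to Rf_*\cO_{S_{\sigma'}}$ is an isomorphism.

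Now $\cO_E$ is resolved by the complex with terms $\bigoplus_{\dim\sigma=p}\cO_{S_\sigma}$, and each subcomplex of $D$ defines a quotient of it. An elementary collapse divides out the complex $\cO_{S_\sigma}\to\cO_{S_{\sigma'}}$, on which $Rf_*$ vanishes. This proves (i) for such $f$.

In general choose $g:Y'\to Y$ such that $f\circ g$ is a projective log resolution on which the ideal of $W$ becomes invertible. The theorem holds for $Y'$; we denote the corresponding objects by $E'$, $\cN'$ and $D'$. We claim that
\begin{equation}\label{eq:sandwich}
-g^*\cN\leq-\cN'\leq K_{Y'/Y}-g^*\cN,\qquad -g^*E\leq-E'\leq K_{Y'/Y}-g^*E .
\end{equation}
The first inequality follows from \eqref{eq:disc}. The coefficient of a prime divisor $G$ in $K_{Y'/Y}-g^*\cN$ is the integer $a_{(Y,\cN)}(G)-1\geq-1$. If it equals $-1$, then $G$ is monomial with respect to $\cN$, so $a(G)<0$. This gives the second inequality. The argument for $E$ is the same, using $E'=(g^{-1}E)_{\rm red}$.

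We have $Rg_*\cO_{Y'}=\cO_Y=Rg_*\cO_{Y'}(K_{Y'/Y})$. So \eqref{eq:sandwich} exhibits the morphism $\cO_Y(-E)\to\cO_Y(-\cN)$ as a retract of $Rg_*\cO_{Y'}(-E')\to Rg_*\cO_{Y'}(-\cN')$. The latter becomes an isomorphism under $Rf_*$, hence so does the former. This is equivalent to the isomorphism in (i). The connectedness follows by Stein factorization, as the fibres of $E\to W$ are connected.

By \eqref{eq:sandwich} we have $a_{(Y',E')}\leq a_{(Y,E)}$, so $|D|\subset|D'|$ as sets of valuations. Let $\rho:|D'|\to|D|$ be the usual continuous retraction, for which $\rho(\nu)(E_i)=\nu(E_i)$ \cite[\S4]{JM}. By \eqref{eq:disc} it maps $\{a<0\}$ into $\{a<0\}$. So the inclusion $\{a<0\}\subset|D|$ is a retract of the corresponding inclusion for $D'$. On either complex, $\{a<0\}$ deformation retracts onto the negative subcomplex, by scaling down the coordinates $\nu(E_i)$ with $a_i\geq0$. Hence $D^{<0}\subset D$ is a homotopy equivalence, which gives (ii).
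\end{proof}

\pa{4.2.} Let now $X$ be projective and $\Delta=0$. Let $G_i$ be all the exceptional components of $f$, and suppose that all $a(G_i)\neq0$. Write $G_I=\bigcap_{i\in I}G_i$, with $G_\emptyset=Y$, and let $H(\,\cdot\,;u,v)$ be the Hodge polynomial of cohomology with compact support. As in \cite[(4.1)]{V1}, Batyrev's expression on $Y$ is
$$E_{st}(f;u,v)=\sum_IH(G_I;u,v)\prod_{i\in I}\Big(\frac{uv-1}{(uv)^{a(G_i)}-1}-1\Big).$$
The following extends \cite[Proposition 4.5]{V1} to all dimensions, for such resolutions.

\begin{stmt}{4.3. Corollary}
We have $E_{st}(f;0,v)=H(Y\setminus E;0,v)$. If $W$ is finite, and $D_P$ is the dual complex of $f^{-1}P$, then
$$E_{st}(f;0,0)=1-\sum_{P\in W}\chi(D_P).$$
\end{stmt}

\begin{proof}
At $u=0$ the factor of $G_i$ is $0$ if $a(G_i)>0$ and $-1$ if $a(G_i)<0$. So $E_{st}(f;0,v)=H(Y\setminus\cN;0,v)$. The morphism of mixed Hodge structures $H_c^k(Y\setminus E)\to H_c^k(Y\setminus\cN)$ induces on $\mathrm{Gr}_F^0$ the map $H^k(Y,\cO(-E))\to H^k(Y,\cO(-\cN))$. This is bijective by Theorem 4.1(i), so both sides have the same Hodge numbers $h^{0,q}$. Finally $H(Y;0,0)=1$ and $H(E;0,0)=\chi(D)$.
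\end{proof}

\section{Singularities that are not $\Q$--Gorenstein}

\pa{5.1.} Let $X$ be any normal quasi--projective variety. We fix a rational $n$--form, which defines canonical divisors on all models, and consider the fractional ideals $\fa_k=\cO_X(-kK_X)$. For a prime divisor $G$ on a resolution $Y$ put, following \cite{dFH,BdFF},
$$A_k(G)=1+\ord_G(K_Y)-\tfrac1k\ord_G(\fa_k),\qquad A(G)=\sup_kA_k(G)=\lim_kA_k(G).$$
The limit exists, and $A_r\leq A_k$ when $r$ divides $k$, because $\fa_k\fa_l\subset\fa_{k+l}$. For $\Q$--Gorenstein $X$, the number $A(G)$ is the usual log discrepancy.

We make the assumption corresponding to (0.2). Namely, $W\subset X$ is a nonempty closed set such that
\begin{enumerate}
\item[(W1)] the irreducible components of $W$ are the centres of divisors $G_1,\dots,G_p$ with $A(G_l)<0$;
\item[(W2)] $X\setminus W$ is log terminal in the sense of \cite{dFH}: for some $r\geq1$ we have $A_r(G)>0$ whenever the centre of $G$ is not contained in $W$.
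\end{enumerate}
Condition (W2) is automatic if $X\setminus W$ is smooth. By (W1), $W$ lies in the singular locus, so it has no divisorial components.

Let $I$ be the ideal of $W$. In this section a resolution is a projective log resolution on which $I$ becomes invertible. We denote its dual complex by $D(Y)$ and scale valuations by $\nu(I)=1$. For a divisor $G$ with centre in $W$ put $w_k(G)=A_k(G)/\ord_G(I)$ and $w(G)=A(G)/\ord_G(I)$. On $|D(Y)|$ the function $w_k$ is given by the continuous expression
$$w_k(\nu)=\sum_i\nu(E_i)-\tfrac1k\,\nu\big(\fa_k\cdot\cO_Y(kK_Y)\big).$$
We will see in (5.4) that $w$ also extends continuously to $|D(Y)|$. It need not be affine on the cells. If $Y'$ dominates $Y$, then $|D(Y)|\subset|D(Y')|$ as in \S4.

\begin{stmt}{5.2. Theorem}
Under these assumptions there is $\delta>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every resolution $Y$ and every $\eta>0$ there are a resolution $Y'$ dominating $Y$ and a homotopy $h_s:|D(Y)|\to|D(Y')|$, $0\leq s\leq1$, starting at the inclusion, such that $w\circ h_1\leq-\delta$ and $w\circ h_{s'}\leq w\circ h_s+\eta$ for $s\leq s'$.
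\item[(ii)] For every $c>-\delta$ the inclusions $\{w<c\}\subset|D(Y)|$ induce bijections on $\pi_0$ and on all homotopy groups, in the direct limit over $Y$.
\item[(iii)] Every divisor $G$ with centre in $W$ and $w(G)>-\delta$ is uniruled.
\end{enumerate}
\end{stmt}

We need to compare $w$ with $w_k$. The next lemma uses the multiplier ideal method of \cite{ELS}; compare the uniform convergence in \cite[Theorem 3.1]{BdFFU}.

\begin{stmt}{5.3. Lemma}
There is $C>0$ such that, for all multiples $k$ of $r$ and all divisors $G$ with centre in $W$,
$$0\leq w(G)-w_k(G)\leq\frac Ck\,\big(w_k(G)+C\big).$$
\end{stmt}

\begin{proof}
We first find a nonzero ideal $\fd\subset\cO_X$ with
\begin{equation}\label{eq:approx}
A(G)-A_k(G)\leq\tfrac1k\ord_G(\fd)\qquad\text{for all $k$ and all $G$ over $X$}.
\end{equation}
Using a finite cover, we may assume that $X$ is affine. Fix a resolution $f:Y\to X$ and a very ample divisor $M$ on $Y$ with $f_*M\leq0$. Choose a divisor $L$ with $f_*L=-K_X$ and with exceptional coefficients so large that $f_*\cO_Y(lL)=\fa_l$ for all $l\geq1$. This is possible because $\varphi^l\fa_l\subset\cO_X$ for a nonzero section $\varphi$ of $\cO_X(K_X)$.

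Let $J_l$ be the asymptotic multiplier ideal of $lL$. We use two standard facts \cite[Chapter 11]{La}. By subadditivity, $J_l^q$ contains the base ideal $\fa_{lq}\cdot\cO_Y(-lqL)$ for all $q\geq1$. By Nadel vanishing and Castelnuovo--Mumford regularity over $X$, the sheaf $J_l\cdot\cO_Y(P+lL)$ is globally generated, where $P=K_Y+(n+1)M$. Its sections lie in $\fa_{l-1}$, since $f_*(P+lL)\leq-(l-1)K_X$.

Write $\nu=\ord_G$ and $\alpha=\lim\nu(\fa_q)/q\leq\nu(\fa_1)$. The first fact gives $\nu(J_l)\leq l\alpha+l\nu(L)$. The second, with $l=k+1$, then gives $\nu(\fa_k)\leq(k+1)\alpha-\nu(P)$. Hence
$$k\big(A(G)-A_k(G)\big)=\nu(\fa_k)-k\alpha\leq\nu\big(\fa_1\cdot\cO_Y(P)\big).$$
So \eqref{eq:approx} holds for any nonzero ideal $\fd$ with $\fd\cdot\cO_Y\subset\fa_1\cdot\cO_Y(P)$.

Now take a resolution on which $\fa_r$ and $\fd$ are invertible, and on which the zero loci of $\fd$ and $I$ form, with the exceptional locus, an snc divisor. By (W2) there is $C>0$ such that its finitely many components $G$ satisfy
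$$\ord_G(\fd)\leq C\big(A_r(G)+C\ord_G(I)\big).$$
The equality in \eqref{eq:disc} holds for $A_r$ on this resolution, so the same bound holds for all $G$. Combine it with \eqref{eq:approx} and $A_r\leq A_k$.
\end{proof}

\pa{5.4. Proof of Theorem 5.2.} By the lemma with $k=r$, the function $w$ is bounded on the rational points of $|D(Y)|$. So the $w_k$, for multiples $k$ of $r$, converge uniformly there. Thus $w$ extends continuously, and the lemma holds at all points of $|D(Y)|$.

Fix a resolution $Y_0$ on which $G_1,\dots,G_p$ appear. Let $m\geq1$, and let $\fb\subset\cO_X$ be a nonzero ideal with $\ord_{G_l}(\fb)\geq m|A(G_l)|$ for all $l$. By (W1) and Lemma 1.5 there is $\beta>0$, independent of $m$ and $\fb$, such that $\ord_Q(\fb)\geq m\beta\ord_Q(I)$ for the finitely many components $Q$ of the inverse image of $W$ in $Y_0$. As $I\cdot\cO_{Y_0}$ is invertible, it follows that
\begin{equation}\label{eq:gap}
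\nu(\fb)\geq m\beta\,\nu(I)\qquad\text{for every divisorial valuation $\nu$ over $X$}.
\end{equation}
We put $\delta=\beta/2$.

Given $Y$ and $\eta$, let $b\geq0$ be an upper bound for $w$ on $|D(Y)|$. Choose a multiple $k\geq2$ of $r$ with $C(b+C)/k\leq\min(\eta,\delta)$. Let $Y'$ be a resolution dominating $Y$ and $Y_0$ on which $\fa_k$ is invertible.

As in \cite[Theorem 5.4]{dFH}, we realize $A_k$ by a pair. Twist $\fa_k$ by a line bundle on $X$ to make it globally generated, and take a general section. As a section of the corresponding invertible sheaf on $Y'$, it vanishes on a smooth divisor transversal to the exceptional divisor. Let $\Delta$ be $1/k$ times the image of this divisor in $X$. Then $K_X+\Delta$ is $\Q$--Cartier, $Y'$ is a log resolution of $(X,\Delta)$, and $a(G)=A_k(G)$ for the exceptional divisors $G\subset Y'$. So $(X,\Delta)$ is klt outside $W$, and its weight function on $|D(Y')|$ is $w_k$.

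We have $a(G_l)\leq A(G_l)<0$. Hence the level cells of $D(Y')$ with $w_k>0$ satisfy condition (a) of Theorem 3.1. By \eqref{eq:gap}, those with $-\beta<w_k\leq0$ satisfy condition (b). As in (3.2) and (3.4) we get a deformation of $|D(Y')|$ into $\{w_k\leq-\beta\}$ along which $w_k$ does not increase. Let $h_s$ be its restriction to $|D(Y)|$. On its trajectories $w_k\leq b$, so $0\leq w-w_k\leq\min(\eta,\delta)$. This proves (i).

For (ii), consider a map from a ball to $|D(Y)|$ sending the boundary into $\{w<c\}$. By compactness the boundary lands in $\{w<c-\eta\}$ for some $\eta>0$. By (i) we can deform the map in some $|D(Y')|$ into $\{w<c\}$, keeping the boundary in that set. So all relative homotopy sets vanish in the limit.

For (iii), choose $Y$ on which $G$ appears. Then $w_k(G)\geq w(G)-\delta>-\beta$, so Theorem 3.1 applies to the vertex $G$ of $D(Y')$. \qed

\section{Surfaces and examples}

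\pa{6.1. The case of surfaces.} We derive \cite[Theorem 0.3]{V1} from our Theorem 0.3. Let $f$ be the minimal log resolution of a normal surface singularity which is not log canonical. It is projective, and it has a normalizing divisor because the intersection matrix is negative definite. The graph $D$ is connected, hence so is $\cN$. There is no level edge of weight $\geq0$, since its lower link would be empty. So each $E_j$ with $a_j\geq0$ is rational and meets exactly one curve of smaller weight, in one point. Its other neighbours have larger weight; we call them its successors.

We show by descending induction on the weight that $E_j$ has at most one successor. Put $\kappa_l=-E_l^2$ and $b_l=a_l-w_jN_l$. For a rational curve $E_l$, adjunction and $Z\cdot E_l\leq0$ give
$$\kappa_la_l=2+\sum(a_i-1),\qquad \kappa_lb_l\leq2+\sum(b_i-1),$$
with sums over the intersection points of $E_l$ with other curves $E_i$. By induction each successor starts a chain $E_1,\dots,E_q$. On it $b_l>0$, and $\kappa_l\geq2$ by minimality. So the sequence $0,b_1,\dots,b_q,1$ is convex, and $b_1\leq1/2$. The neighbour of $E_j$ of smaller weight has $b<0$. If $E_j$ has $k$ successors, the inequality for $E_j$ therefore gives $0<1-k/2$, that is, $k\leq1$.

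So the curves outside $\cN$ form chains. Let $E_1,\dots,E_q$ now be a full chain, attached to $E_0\subset\cN$. Then $a_0<0\leq a_1$, and the sequence $a_0,a_1,\dots,a_q,1$ is convex by the equality above. Hence $a_0<a_1<\dots<a_q<1$.

\pa{6.2. Example: the bound $c\geq0$ is optimal.} Take a normal surface singularity whose exceptional divisor consists of two curves $E_1,E_2$ of genus $g\geq1$ and self--intersection $-2$, joined by a rational curve $E_0$ of self--intersection $-k\leq-2$. Then $Z=E_0+E_1+E_2$ is normalizing, and adjunction gives
$$w_0=-\frac{2g-1}{k-1},\qquad w_1=w_2=-\frac{k(2g-1)}{2(k-1)} .$$
Given $c<0$, choose first $g$ and then $k$ large. Then $w_1=w_2<c<w_0$, so $D^{<c}$ is disconnected.

\pa{6.3. Example: $-Z$ must be nef.} Blow up the origin $W$ of $\mathbb A^3$, with exceptional divisor $E_0$. Then blow up two points of $E_0$ on the strict transform of the plane $z=0$. The log discrepancies are $3,5,5$, and the ideal $(z)+(x,y)^2$ has orders $1,2,2$. With these orders as the $N_i$, the weights are $3,\frac52,\frac52$, and the lower link of $E_0$ consists of two points. So in Theorem 3.1 it is not enough that the $N_i$ are the orders of an ideal with zero set $W$.

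\end{document}
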